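\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}
\newtheorem{nota}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}
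\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Ribbon braids and compact support]{Ribbon braids, the Borel construction, and compact support in big mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the Borel construction of the ribbon braid action operad to decide when the homology of a big mapping class group contains a nonzero class supported on a compact or finite-type subsurface. This answers three questions of Palmer and Wu, with integer coefficients, for all surfaces of infinite genus and for all surfaces of genus zero with stable ends. In infinite genus the answer depends on the Cantor--Bendixson rank of the closure of the punctures. In genus zero we find that the sphere minus three convergent sequences carries no such class, contrary to the expectation of Palmer and Wu.
\end{abstract}

\maketitle

\tableofcontents

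\section*{Introduction}

Mapping class groups are assembled from one another, since a homeomorphism of a subsurface extends by the identity. For surfaces of finite type this gluing controls a great deal of homology, as the theorems of Harer \cite{harer} and Madsen--Weiss \cite{mw} show. On a surface $S$ of infinite type one can also perform infinitely many homeomorphisms at once, and the homology of the mapping class group $\Map(S)$ behaves quite differently. It may be trivial \cite{pw1}, or uncountable in every positive degree \cite{pw2}. One would like to know whether any of the classical homology survives.

Palmer and Wu \cite{pw3} posed this problem in three forms. They ask whether $H_*(\Map(S))$ has a nonzero class of positive degree which comes from (I) the mapping class group of a compact subsurface, (II) the pure mapping class group of a finite-type subsurface, or (III) the full mapping class group of a finite-type subsurface. They answered all three positively in finite positive genus, and settled many cases in genus zero and infinite genus. Almost all of their negative answers require field coefficients. They left open (II) and (III) for infinite-genus surfaces with infinitely many punctures accumulating only at planar ends, as well as a large class of surfaces of genus zero. For a genus zero surface whose ends form $n$ copies of the ordinal interval $[0,\omega^\alpha]$, they expected negative answers for $n=2$ and positive answers for $n=3$.

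Our approach comes from the theory of action operads. Gurski \cite{gurski} shows that a sequence of groups $\Lambda(n)$ with block sum and cabling operations produces, through a categorical Borel construction, a kind of monoidal category in which the single group $\Lambda(n)$ acts on every $n$-fold tensor product. For ribbon braids, a case which goes back to Salvatore and Wahl \cite{sw}, discs with a set of ends removed form such a category. The compactly supported classes in genus zero are then the values of operations on objects. An isomorphism between objects, such as the one saying that a convergent sequence is unchanged by adding a point, therefore imposes relations on these classes in every degree. The key additional relation is Theorem \ref{thm:twist}: the twist on a stable neighborhood of an end is homologically trivial.

The resulting answers, all with integer coefficients, are as follows. In infinite genus (Theorem \ref{thm:infinite}), the answer to (I) is always negative. The answers to (II) and (III) are positive exactly when the closure of the set of punctures is nonempty, consists of planar ends, and becomes empty after finitely many Cantor--Bendixson derivatives. In genus zero with stable ends (Theorem \ref{thm:zero}), let $F$ be the set of ends with finite orbit, and call a point of $F$ full if every infinite orbit with finitely many accumulation points accumulates there. The answers to (I) and (II) are positive exactly when $F$ has at least four points, or at least two which are not full. For (III) one adds the surfaces whose number of punctures is finite and at least two. This confirms the expectation of Palmer and Wu for $n=2$ and refutes it for $n=3$. We do not settle the case of genus zero surfaces with an unstable end, for which we prove only that our conditions are sufficient.

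Section 1 recalls the Borel construction and describes finitely supported classes in terms of it. Section 2 proves the relations which come from infinite repetition. In Section 3 we treat genus zero, and set up a transfer which detects the surviving classes. Section 4 treats infinite genus by spreading the same monoidal category over a compact surface, and Section 5 works through examples.

\section{The Borel construction for ribbon braids}

The aim of this section is to turn the questions of Palmer and Wu into algebra. We first fix our conventions about surfaces.

\begin{nota}
Surfaces are connected, oriented and second countable, and have compact boundary unless we say otherwise. We write $\Homeo(X)$ for the group of orientation-preserving homeomorphisms fixing $\partial X$, and $\Map(X)$ for its discrete group of path components. The subgroup fixing every end is $\PMap(X)$. A \emph{puncture} is an isolated planar end. An \emph{end space} is a compact, metrizable, totally disconnected space, and $D$ is the closed disc. Homology is integral unless coefficients are displayed.
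\end{nota}

We use two classical facts throughout. The components of $\Homeo(X)$ are weakly contractible if $X$ has nonempty boundary or infinite type \cite{hamstrom, yagasaki}. Surfaces are classified by genus, boundary, and the space of ends with its subspace of nonplanar ends, and every homeomorphism of these pairs is realized \cite{richards}. In particular an end space embeds in the interior of $D$ in only one way up to homeomorphism, and two ends of a planar surface with homeomorphic pointed neighborhoods lie in the same orbit. The classification also applies to locally finite families of disjoint discs, by treating the discs as punctures and then correcting in disjoint collars. We call this \emph{change of coordinates}.

\begin{Defi}[\cite{pw3}]
Let $S$ be a surface of infinite type without boundary. It has \emph{property} (I), (II) or (III) if $H_k(\Gamma)\to H_k(\Map(S))$ is nonzero for some $k>0$ and some group $\Gamma$ of the following form:
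\begin{itemize}
\item[(I)] $\Map(\Sigma)$, for a compact subsurface $\Sigma$;
\item[(II)] $\PMap(\Sigma)$, for a properly embedded subsurface $\Sigma$ of finite type;
\item[(III)] $\Map(\Sigma)$, for a properly embedded subsurface $\Sigma$ of finite type.
\end{itemize}
Each property implies the next.
\end{Defi}

We next recall what we need from \cite[Section 1]{gurski}. An action operad $\mb{\Lambda}$ is determined by groups $\Lambda(n)$ with homomorphisms $\pi_n$ to the symmetric groups, together with block sums $\beta$ and cabling maps $\delta$ satisfying the same identities as they do for permutations. Write $E\Lambda(n)$ for the groupoid with object set $\Lambda(n)$ and one morphism between any two objects.

\begin{Defi}
The \emph{Borel construction} of $\mb{\Lambda}$ is the monad
\[
X\longmapsto \coprod_{n\geq 0}E\Lambda(n)\times_{\Lambda(n)}X^n
\]
on categories. Its algebras are the \emph{$\mb{\Lambda}$-monoidal categories}.
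\end{Defi}

\begin{lem}\label{lem:algebra}
Suppose that each $\pi_n$ is surjective, with kernel $P\Lambda(n)$. Then the groups $H_*(P\Lambda(n))$ form an operad, which acts on the homology of every $\mb{\Lambda}$-monoidal category.
\end{lem}
\begin{proof}
The groupoids $E\Lambda(n)/P\Lambda(n)$ form a symmetric operad whose monad is the Borel construction, and the $n$th of them is equivalent to the group $P\Lambda(n)$. Now take homology and use the cross product.
\end{proof}

The ribbon braid action operad $\mb{R}$ has groups $R(n)=\ZZ^n\rtimes B_n$, and $PR(n)$ is the mapping class group of a disc with $n$ holes. The group $H_1(PR(n))$ is free on classes $\theta_i$ and $\lambda_{ij}=\lambda_{ji}$ for $i\neq j$. The Dehn twist about a curve enclosing a set of holes is the sum of those generators whose indices lie in the set.

More generally, $H_*(PR(n))$ is the Batalin--Vilkovisky operad \cite{cohen, getzler, sw}. It is generated by a graded commutative product, a graded Lie bracket of degree one, and an operator $\Delta$ of degree one given by the twist. These satisfy
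\begin{equation}\label{eq:bv}
\Delta(ab)=(\Delta a)b\pm a\,\Delta b\pm\{a,b\},\qquad \{ab,c\}=a\{b,c\}\pm\{a,c\}b,
\end{equation}
with signs which will not matter. The operations on $a_1,\ldots,a_n$ are spanned by the products of Lie monomials in which each $a_i$ occurs once, either as itself or as $\Delta a_i$.

\begin{Defi}
Let $\mc{A}$ be the groupoid whose objects are the compact totally disconnected subsets of the interior of $D$. A morphism $u\to v$ is an isotopy class of homeomorphisms of pairs $(D,u)\to(D,v)$ fixing $\partial D$.
\end{Defi}

Placing discs side by side makes $\mc{A}$ braided monoidal, a structure also used in \cite{pw1}, and the Dehn twist about $\partial D$ is a compatible twist. After strictification \cite{js}, $\mc{A}$ is therefore $\mb{R}$-monoidal \cite{sw}, \cite[Section 4]{gurski}. The action of $PR(n)$ on $u_1\otimes\cdots\otimes u_n$ is given by filling the $i$th hole with $D\sm u_i$ and extending by the identity.

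\begin{nota}
We write
\[
H=H_*(\mc{A})=\bigoplus_u H_u,\qquad H_u=H_*(\Map(D\sm u)),
\]
where $u$ runs over homeomorphism types of end spaces. By Lemma \ref{lem:algebra}, $H$ is a Batalin--Vilkovisky algebra. The degree zero generator of $H_u$ is also called $u$, so that $uv$ is the disjoint union and $1$ is the empty space. The one-point space is $x$. The augmentation $\varepsilon\colon H\to\ZZ$ sends each $u$ to $1$ and vanishes in positive degrees.
\end{nota}

Capping $\partial D$ gives a map $\tr\colon H_E\to H_*(\Map(S^2\sm E))$. If $uv=E$, then
\begin{equation}\label{eq:trace}
\tr(\Delta u\cdot v)=\tr(u\cdot\Delta v),
\end{equation}
since both sides are the twist about a curve separating $u$ from $v$.

\begin{lem}\label{lem:ideal}
For $r\in H$ of degree zero, let $I(r)$ be the set of elements killed by a power of $r$. Then $I(r)$ is an ideal, and $\{I(r),H\}\subseteq I(r)$.
\end{lem}
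\begin{proof}
The first claim is clear. If $r^na=0$, then $0=\{r^na,c\}=r^n\{a,c\}\pm\{r^n,c\}a$. Multiplying by $r^n$ gives $r^{2n}\{a,c\}=0$.
\end{proof}

Property (III) allows punctures to be permuted. The next lemma shows that this contributes only one extra factor.

\begin{lem}\label{lem:span}
Let $\Sigma$ be a disc with $m$ holes and $p$ punctures, and fill the holes with $D\sm u_1,\ldots,D\sm u_m$. The image of $H_*(\Map(\Sigma))$ in $H$ is spanned by products $bc$ with $b\in H_{x^j}$ for some $j\leq p$, and with $c$ the value of an operation in $H_*(PR(m+p-j))$ on $u_1,\ldots,u_m,x,\ldots,x$.
\end{lem}
\begin{proof}
Let $X(m,p)$ be the aspherical space of configurations of $m$ ordered and $p$ unordered points in the plane, so that $\Map(\Sigma)=\ZZ^m\times\pi_1X(m,p)$. Write $C_p$ for unordered configuration spaces. For $j+r_1+\cdots+r_m=p$ there is a map
\[
X(m,0)\times (S^1)^{r_1+\cdots+r_m}\times C_j(\RR^2)\longrightarrow X(m,p)
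\]
over $X(m,0)$. It places $j$ points far to the right, and one point on each of $r_i$ small concentric circles about the $i$th ordered point. Since ordered configuration spaces of the plane have free homology, it suffices to show that these maps are jointly surjective on homology.

We first prove this on fibres, by induction on $m+p$. It is trivial if $m=0$ or $p=0$. Let $M$ be the complement of the first $m-1$ ordered points, and let $q$ be the last one. The configurations containing $q$ form a closed submanifold of $C_p(M)$ with trivial normal plane bundle. This gives an exact sequence
\[
H_{k-1}(C_{p-1}(M\sm q))\to H_k(C_p(M\sm q))\to H_k(C_p(M)),
\]
whose first map adds a point circling $q$. The spanning classes on the right can be taken to avoid $q$, which completes the induction.

The homology of the fibre is thus a quotient of a trivial local system, and so is a trivial local system. As $H_*(X(m,0))$ is free, our maps are jointly surjective on the $E^2$ pages of the Serre spectral sequences. The source spectral sequences collapse, so the target does too, and the maps are jointly surjective on homology.
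\end{proof}

\section{Absorption of ends}

Nothing so far has used infinite products of homeomorphisms. In this section they supply two relations in $H$.

\begin{Defi}
\begin{enumerate}
\item An end space $w$ \emph{absorbs} $u$ if it contains a sequence of disjoint clopen copies of $u$ converging to a point. Shifting along the sequence then shows that $wu=w$.
\item A clopen neighborhood $u$ of a point $z$ is a \emph{stable neighborhood with center $z$} if $(u',z)\cong(u,z)$ for every clopen $u'$ with $z\in u'\subseteq u$. A point is \emph{stable} if it has such a neighborhood.
\end{enumerate}
\end{Defi}

Stability is a form of a notion of Mann and Rafi \cite{mr}. Every point of a countable end space or of a Cantor set is stable. If the orbit of a stable end $z$ accumulates at $z'$, then every clopen neighborhood of $z'$ absorbs the stable neighborhoods of $z$.

\begin{lem}\label{lem:partition}
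An end space in which every point is stable is a finite disjoint union of stable neighborhoods. Any given finite set can be included among their centers.
\end{lem}
\begin{proof}
Choose a finite cover by stable neighborhoods whose centers are distinct and include the given set. Shrink it to a clopen partition in which each member keeps its center.
\end{proof}

The first relation rests on the argument of Mather \cite{mather}, in the form given by Baumslag, Dyer and Heller \cite{bdh}. Palmer and Wu \cite{pw3} apply that argument to a grid of subsurfaces, and obtain vanishing with field coefficients. We obtain it integrally by nesting infinitely many grids.

\begin{prop}\label{prop:swindle}
Let $W_0,W_1,\ldots$ be disjoint, homeomorphic, properly embedded subsurfaces in the interior of a surface $X$. Suppose that each has one boundary circle, and that they converge to an end of $X$. Then $\Map(W_0)\to\Map(X)$ factors through an acyclic group.
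\end{prop}
\begin{proof}
Pass to a subsequence containing $W_0$, and join consecutive terms by disjoint arcs converging to the same end. A regular neighborhood of the union is a closed subset $Q\subseteq X$. It is obtained from a closed half-plane by replacing each disc of a locally finite infinite family with a copy of $W_0$.

By change of coordinates, a half-plane contains only one such family of discs, and a strip $\RR\times[0,1]$ contains only one which accumulates at both ends. Put $c_i=1-2^{-i}$. We may take the half-plane to be $\RR\times(-\infty,2]$, with the following discs. There are infinitely many below height $c_0$, including the one for $W_0$. Between heights $c_i$ and $c_{i+1}$ there is one at each integer abscissa of absolute value at least $i$. Let $Q_i\subseteq Q$ be the part of height at most $c_i$, and let $G_i$ be its mapping class group relative to its boundary line. Our homomorphism factors through $G_\infty=\colim G_i$.

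Each pair $(Q_{i+1},Q_i)$ has a second model. The larger surface is $\RR\times[0,\infty)$ with discs of radius $1/4$ about the points of $\ZZ\times\{1,2,\ldots\}$, and the smaller is the part over $[-1/3,1/3]\times[1/2,\infty)$. Let $t$ be translation by $(1,0)$ above height $1/2$, damped to the identity on the boundary. The formula $\psi(g)=\prod_{n\geq0}t^ngt^{-n}$ defines a homomorphism $G_i\to G_{i+1}$. If $\iota$ denotes extension by the identity, then the images of $\iota$ and $t\psi t^{-1}$ commute, and $\psi(g)=\iota(g)\cdot t\psi(g)t^{-1}$.

Fix a field $\kk$. If $b\in H_n(G_i;\kk)$ has diagonal $b\otimes1+1\otimes b$, the last equation gives $\psi_*b=\iota_*b+\psi_*b$, so $\iota_*b=0$. It follows by induction on $n$ that $G_i\to G_{i+n}$ is zero on $H_q(-;\kk)$ for $0<q\leq n$. Indeed, by the K\"unneth theorem and the inductive hypothesis, the image of a class of degree $n$ in $G_{i+n-1}$ has a diagonal of this form. So $G_\infty$ is acyclic over every field, and hence over $\ZZ$.
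\end{proof}

The second relation concerns the boundary twist, which cannot be displaced from itself. For binary tree surfaces it follows from the acyclicity theorem of \cite{pw1}. In general we prove it by letting the one group $R(4)$ act on infinitely many tensor products simultaneously.

\begin{thm}\label{thm:twist}
If $f$ is a stable neighborhood, then $\Delta f=0$.
\end{thm}
\begin{proof}
We must show that the boundary twist vanishes in $H_1(G)$, where $G=\Map(D\sm f)$. If the center $z$ is isolated, then $f$ is a point and $G$ is trivial. Otherwise write $f\sm z=\coprod_{n\geq0}v_n$, with each $v_n$ compact and open.

We begin by choosing a model for $f$. Let $L$ be the disjoint union of countably infinitely many copies of every $v_n$. By stability, each punctured neighborhood of $z$ contains a copy of each $v_n$, so $f\sm z$ has a clopen subset homeomorphic to $L$. As $L\cong L\sqcup L$, we get $f\sm z\cong(f\sm z)\sqcup L\cong L$. Thus $f$ is the one-point compactification of $L$. Define
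\[
s_{-1}=\varnothing,\qquad a_n=v_n\sqcup s_{n-1},\qquad s_n=s_{n-1}\sqcup a_n.
\]
We may then realize $f\sm z$ inside a row of disjoint discs $D_0,D_1,\ldots$ converging to $z$, where $D_{3n}$, $D_{3n+1}$ and $D_{3n+2}$ contain $v_n$, $s_{n-1}$ and $a_n$ respectively. Any finite disjoint union of copies of the $v_i$ is a clopen subset of $a_n$ for all large $n$.

Choose disjoint nested curves $\gamma_j$ shrinking to $z$, with $\gamma_j$ enclosing $z$ and the discs $D_i$ for $i\geq j$. Let $t_j$ be the twist about $\gamma_j$. Infinite products of these twists give a homomorphism $\ZZ^{\NN}\to G$, so every $J\subseteq\NN$ defines an element
\[
p_J=\prod_{j\in J}t_jt_{j+1}^{-1}.
\]
Its class $[J]\in H_1(G)$ is finitely additive in $J$, and $[\NN]$ is the class of the boundary twist $t_0$.

Let $I_0<J_0<I_1<J_1<\cdots$ be finite intervals of integers such that each $I_m\cup J_m$ contains a number of the form $3n+2$. Suppose that the discs indexed by $I_m$ and those indexed by $J_m$ have homeomorphic total contents. We claim that
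\begin{equation}\label{eq:swap}
\Big[\bigcup I_m\Big]=\Big[\bigcup J_m\Big].
\end{equation}
Let $Y_m$ be the annulus between $\gamma_{\min I_m}$ and $\gamma_{\max J_m+1}$. Group the discs inside it into three larger discs, numbered $1,2,3$, which hold those indexed by $I_m$, those in between, and those indexed by $J_m$. Number the inner boundary $0$. Acting on all the $Y_m$ at once defines $\rho\colon PR(4)\to G$, and
\[
\Big[\bigcup I_m\Big]=\rho_*(\theta_1+\lambda_{01}+\lambda_{12}+\lambda_{13}),\qquad
\Big[\bigcup J_m\Big]=\rho_*(\theta_3+\lambda_{03}).
\]
Discs $1$ and $3$ have homeomorphic contents, so $\rho$ extends to the ribbon braids which interchange them. Hence $\rho_*\lambda_{01}=\rho_*\lambda_{03}$.

Each remaining term is represented by a homeomorphism $g$ supported on discs $O_m\subseteq Y_m$ with $O_m\cap f=Y_m\cap f$. We show that such a $g$ vanishes in $H_1(G)$. Splitting $g$ in two, we may suppose that only indices $m$ of one parity occur. Put $O_{m,0}=O_m$. For each nonzero integer $k$, choose a disc $O_{m,k}$ with the same contents as $O_m$ inside an annulus of the other parity, using a different annulus for each pair $(m,k)$. This is possible because those annuli contain copies of $a_n$ for arbitrarily large $n$. By change of coordinates, some homeomorphism $t$ of $(D,f)$ takes each $O_{m,k}$ to $O_{m,k+1}$. Then $h=\prod_{k\geq0}t^kgt^{-k}$ satisfies $h=g\cdot tht^{-1}$, so $g$ is a commutator. This proves \eqref{eq:swap}.

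Let $A_i$ be the class of the set of integers congruent to $i$ modulo $3$. Applying \eqref{eq:swap} to the intervals $\{3n,3n+1\}$ and $\{3n+2\}$ gives $A_0+A_1=A_2$. Applying it to $\{3n+1,3n+2\}$ and $\{3n+4\}$, separately for even and odd $n$, gives $A_1+A_2=A_1-[\{1\}]$. Now $[\{1\}]=0$ because $D_1$ misses $f$. So $A_2=0$, and $[\NN]=2A_2=0$.
\end{proof}

\begin{cor}\label{cor:absorb}
Suppose that $w$ absorbs $v$, and let $s\in H_v$.
\begin{enumerate}
\item We have $sw=\varepsilon(s)w$. This also holds with coefficients in a field.
\item If $w$ is a stable neighborhood, then $\{s,w\}=0$.
\end{enumerate}
\end{cor}
\begin{proof}
The first statement is $vw=w$ in degree zero, and is Proposition \ref{prop:swindle} in positive degrees. For the second, $\Delta(sw)$, $(\Delta s)w$ and $s\,\Delta w$ all vanish by the first statement and Theorem \ref{thm:twist}. Now apply \eqref{eq:bv}.
\end{proof}

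\section{Surfaces of genus zero}

We can now calculate. In this section $S=S^2\sm E$ for an infinite end space $E$, and $P$ is the set of punctures.

\begin{Defi}
Let $F\subseteq E$ be the set of ends with finite $\Map(S)$-orbit. An infinite orbit is \emph{sparse} if it has finitely many accumulation points, and \emph{deep} otherwise. The accumulation points of a sparse orbit lie in $F$. A point of $F$ is \emph{full} if every sparse orbit accumulates at it.
\end{Defi}

\begin{prop}\label{prop:vanish}
Suppose that every end is stable, that $|F|\leq3$, and that at most one point of $F$ is not full. Then $S$ does not have property \textup{(I)}. If $P$ is infinite, it does not have property \textup{(III)}.
\end{prop}
\begin{proof}
Let $\Sigma$ be a subsurface which is compact, or of finite type if $P$ is infinite. By Lemma \ref{lem:partition} we may enlarge $\Sigma$ so that its complementary pieces are $D\sm u_0,\ldots,D\sm u_m$ for stable neighborhoods $u_i$. We refer to the $u_i$, together with one copy of $x$ for each puncture of $\Sigma$, as \emph{letters}. A letter is finite, sparse or deep according to the orbit of its center.

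In a stable neighborhood, every point other than the center has infinite orbit. So each point of $F$ is the center of some $u_i$. If $F$ is nonempty, number the pieces so that $u_0$ is a finite letter and the other finite letters $f_1,\ldots,f_r$ have full centers. Here $r\leq2$. If $r=0$, then the center of $u_0$ is full, because every infinite orbit accumulates somewhere. If $F$ is empty, every letter is deep, and we put $r=0$.

Regard the boundary next to $u_0$ as the outer boundary of $\Sigma$. By Lemma \ref{lem:span} and Theorem \ref{thm:twist}, it suffices to show that $\tr(\xi)=0$ for each element
\[
\xi=u_0\,b\,c
\]
of positive degree, where $b\in H_{x^j}$ and $c$ is a product of Lie monomials using each remaining letter once.

We first deal with the deep letters. If $u$ is one, the orbit of its center accumulates at some point outside $F$. Let $w_u$ be a stable neighborhood of that point. Then $w_u$ absorbs $u$. Since the center of $w_u$ has infinite orbit, any finite clopen partition of $E$ has a member which absorbs $w_u$. In the notation of Lemma \ref{lem:ideal}, put
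\[
J=\bigcap_u I(1-w_u),\qquad N=I\Big(\prod_u w_u\Big),
\]
where $u$ runs over the deep letters. Each $w_u$ acts injectively on $J$, since $1-w_u$ is locally nilpotent there. Hence
\begin{equation}\label{eq:JN}
J\cap N=0.
\end{equation}
Each $1-w_u$ kills one of the $u_i$, so $\xi\in J$ by Lemma \ref{lem:ideal}. For a deep letter $u$ we have $1-u\in N$, so $\{u,a\}=-\{1-u,a\}\in N$ for every $a\in H$. Thus $\xi=0$ whenever a deep letter occurs inside a bracket. If $x$ is deep and $b$ has positive degree, then $b\in N$ by Corollary \ref{cor:absorb}, and again $\xi=0$.

We turn to the sparse letters. A neighborhood of a full point absorbs every finite disjoint union of them. By Corollary \ref{cor:absorb}, each sparse letter has zero bracket with each $f_i$. By the Jacobi identity, a Lie monomial containing both kinds of letter vanishes. We are left with
\[
\xi=\pm\,u_0\,d\,s\,\varphi.
\]
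Here $d$ is a product of deep letters, $s\in H_v$ for a disjoint union $v$ of sparse letters, and $\varphi$ is one of $1$, $f_1$, $f_1f_2$ and $\{f_1,f_2\}$. In every case $u_0s\varphi=\varepsilon(s)u_0\varphi$. In the first three this is Corollary \ref{cor:absorb}(1). In the fourth we use both parts of that corollary:
\[
s\{f_1,f_2\}=\{sf_1,f_2\}\pm\{s,f_2\}f_1=\varepsilon(s)\{f_1,f_2\}.
\]

As $\xi$ has positive degree, it is now a multiple of $u_0d\{f_1,f_2\}$, where $u_0df_1f_2=E$. Theorem \ref{thm:twist} and equations \eqref{eq:bv} and \eqref{eq:trace} give
\[
\tr\big(u_0d\{f_1,f_2\}\big)=\pm\tr\big(u_0d\,\Delta(f_1f_2)\big)=\pm\tr\big(\Delta(u_0d)\,f_1f_2\big).
\]
Expand $\Delta(u_0d)f_1f_2$ using \eqref{eq:bv} and Theorem \ref{thm:twist}. Each term contains a bracket of two letters of $u_0d$, at least one of them deep, so it lies in $N$. Its letters partition a copy of $E$, so it also lies in $J$. It vanishes by \eqref{eq:JN}.
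\end{proof}

For the converse we add up infinitely many cohomology classes, one for each of a family of tuples of ends. The following version of the transfer says when this is legitimate. It will be used again in Section 4.

\begin{lem}\label{lem:transfer}
Let a group $G$ act on a set $T$, and let $c\in H^d(EG\times_GT;\kk)$ for a field $\kk$. Suppose that for every map from a finite complex $B$ to $BG$, the pullback of $c$ to the induced covering $\widetilde{B}$ vanishes outside a compact set. Let $\Gamma\to G$ be a homomorphism whose image acts trivially on $T$. Write $c_\tau\in H^d(\Gamma;\kk)$ for the restriction of $c$ at $\tau\in T$, and let $a\in H_d(\Gamma)$. Then
\[
\sum_{\tau\in T}\langle c_\tau,a\rangle
\]
has finitely many nonzero terms, and it is zero if $a$ vanishes in $H_d(G)$.
\end{lem}
\begin{proof}
Represent $a$ by a cycle on a finite complex $B_0$ mapping to $B\Gamma$. Let $B\supseteq B_0$ be any finite complex over which the map to $BG$ extends. The class $c$ lifts to $H^d(\widetilde{B},\widetilde{B}\sm C;\kk)$ for a compact set $C$. Only finitely many lifts of a given singular simplex meet $C$, so summing over lifts defines a chain map $C_*(B)\to C_*(\widetilde{B},\widetilde{B}\sm C)$. We obtain a class in $H^d(B;\kk)$. The covering is trivial over $B_0$, so the value of this class on $a$ is the displayed sum, which is therefore finite. If $a$ vanishes in $H_d(G)$, we can choose $B$ so that it vanishes in $H_d(B)$.
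\end{proof}

\begin{prop}\label{prop:survive}
If $|F|\leq3$ and two points of $F$ are not full, then $S$ has property \textup{(I)}.
\end{prop}
\begin{proof}
Put $G=\Map(S)$ and $\kk=\mathbb{F}_2$. Filling in the ends gives a sphere bundle over $B\Homeo(S)\simeq BG$. Since $\Homeo(S^2)\simeq SO(3)$ \cite{kneser}, we may give it a fibrewise conformal structure. Four distinct points in a fibre then have a cross-ratio
\[
[z_1,z_2;z_3,z_4]=\frac{(z_1-z_3)(z_2-z_4)}{(z_1-z_4)(z_2-z_3)}.
\]
Its square roots define a double cover, which is trivial wherever the cross-ratio is not a negative real number. Exchanging $z_3$ and $z_4$ inverts both the cross-ratio and its principal square root. So the cover and its trivialization make sense even when this pair is unordered.

Let $e_1,e_2\in F$ be the given points. Choose sparse orbits $Y$ and $X$ which do not accumulate at $e_1$ and $e_2$ respectively. There are three cases.

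Suppose first that $|F|=2$. Then $X$ accumulates only at $e_1$, and $Y$ only at $e_2$. Take $T=X\times Y$, and let $c$ classify the double cover associated with $[p,e_1;q,e_2]$ for $(p,q)\in T$. Over a compact base this cross-ratio tends uniformly to $1$ as $(p,q)$ leaves every finite set, so Lemma \ref{lem:transfer} applies. Let $a$ be the twist about a curve which encloses one point $p_0\in X$, one point $q_0\in Y$, and no other point of $X\cup Y\cup F$. The cross-ratio for $(p_0,q_0)$ winds once around $0$. For any other pair, the curve encloses at most one of the four points. The sum in Lemma \ref{lem:transfer} is therefore $1$.

Suppose next that $|F|=3$ and that some sparse orbit $T$ has only one accumulation point $e$. Let $e',e''$ be the other points of $F$, and use $[p,e;e',e'']$ for $p\in T$. The same argument applies to the twist about a curve enclosing $e'$, one point of $T$, and no other point of $T\cup F$.

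In the remaining case $F=\{e_1,e_2,e_3\}$, the orbit $X$ accumulates exactly at $e_1,e_3$, and $Y$ accumulates exactly at $e_2,e_3$. Thus $G$ fixes each $e_i$, and we normalize these points to be $0,1,\infty$ in every fibre. With $T=X\times Y$, we get a map from $EG\times_GT$ to the aspherical manifold
\[
\mc{M}_{0,5}=\{(p,q)\in(\mathbb{C}\sm\{0,1\})^2 : p\neq q\}.
\]
The real locus $V=\{0<q<p<1\}$ is a properly embedded submanifold of codimension two. Let $c$ be the pullback of its dual class. Over a compact base, $Y$ stays away from $0$ and $X$ stays away from $1$. Both members of a pair in $V$ then lie in a fixed compact subinterval of $(0,1)$, where neither orbit accumulates. So the preimage of $V$ is compact, and Lemma \ref{lem:transfer} applies.

Choose $p_0\in X$, $q_0\in Y$ and two disjoint curves. The first encloses $e_1$, $q_0$, a subset $X_1\subseteq X$, and no other point of $X\cup Y\cup F$. The second likewise encloses $e_2$, $p_0$ and a subset $Y_2\subseteq Y$. Let $a$ be the fundamental class of the group $\ZZ^2$ generated by the two twists. A pair $(p,q)$ can contribute only if both twists are nontrivial in $\pi_1\mc{M}_{0,5}$, which means that $(p,q)=(p_0,q_0)$ or $(p,q)\in X_1\times Y_2$. In the first case $q$ circles $0$ and $p$ circles $1$, and this torus meets $V$ transversely once. In the second case $p$ circles $0$ and $q$ circles $1$, and the torus misses $V$. The sum is again $1$.
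\end{proof}

\begin{thm}\label{thm:zero}
Let $S$ be a genus zero surface of infinite type without boundary, all of whose ends are stable. The following are equivalent.
\begin{enumerate}
\item $S$ has property \textup{(I)}.
\item $S$ has property \textup{(II)}.
\item $F$ has at least four points, or at least two points which are not full.
\end{enumerate}
Moreover, $S$ has property \textup{(III)} if and only if these conditions hold or $2\leq|P|<\infty$.
\end{thm}
\begin{proof}
Palmer and Wu show that a genus zero surface with a finite invariant set of at least four ends has property (I) \cite[Theorem E]{pw3}. Such a set exists if $|F|\geq4$. Together with Propositions \ref{prop:vanish} and \ref{prop:survive}, this shows that (1) and (3) are equivalent.

If $\Sigma$ is a disc with $m$ holes and $p$ punctures, replacing the punctures by holes gives a compact subsurface. The resulting map $PR(m+p)\to\PMap(\Sigma)$ is the projection off a direct factor $\ZZ^p$, so it is surjective on homology. Hence (1) and (2) are equivalent.

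When $P$ is infinite, the last claim follows from Proposition \ref{prop:vanish}. When $|P|\leq1$, properties (II) and (III) coincide. When $2\leq|P|<\infty$, the sign of the permutation of $P$ detects a half twist, and property (III) holds, as in \cite[Theorem D]{pw3}.
\end{proof}

\section{Surfaces of infinite genus}

When a puncture can travel around handles, its tangent plane has a nontrivial Euler class. We will see that each level of planar accumulation raises the power of this class which we can detect, and that infinitely many levels kill every class. We start by finding such an infinite tower. For a space $Z$, write $Z^{(k)}$ for the result of discarding isolated points $k$ times, and put $Z_k=Z^{(k)}\sm Z^{(k+1)}$.

\begin{lem}\label{lem:chain}
Let $Z$ be the closure of the isolated points in an end space $E$. If $Z^{(k)}$ is nonempty for all finite $k$, then $E$ has clopen subsets $u_0,u_1,\ldots$ such that $u_0$ is a point and $u_{i+1}$ absorbs $u_i$.
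\end{lem}
\begin{proof}
The \emph{type} of a stable point is the pointed homeomorphism class of its stable neighborhoods. Let $C\subseteq E$ be a point or a Cantor set. Suppose that in some neighborhood of $C$, the points outside $C$ are stable and have finitely many types. Among the clopen subsets of this neighborhood which meet $C$, choose $u$ so that the set $\mc{S}$ of types in $u\sm C$ is minimal. Every type in $\mc{S}$ then accumulates at every point of $u\cap C$.

We claim that for a clopen $u'\subseteq u$ meeting $C$, the pair $(u',u'\cap C)$ is determined up to homeomorphism by $\mc{S}$ and the homeomorphism type of $C$. By Lemma \ref{lem:partition}, $u'\sm C$ is a disjoint union of stable neighborhoods with diameters tending to zero. We can arrange that the centers of each type have accumulation set exactly $u'\cap C$. Assign to each center a nearest point of this set. Given two such pairs, identify their accumulation sets. For each type, match the centers back and forth so that the $n$th matched pair have assigned points within distance $1/n$. Homeomorphisms between the matched neighborhoods then assemble into a homeomorphism of pairs, proving the claim.

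The points outside $Z$ have Cantor neighborhoods, and those of $Z_0$ are isolated. Taking $C$ to be a point, we see inductively that the points of each $Z_k$ are stable and have finitely many types. At every point of $Z_{k+1}$, some type from $Z_k$ accumulates. If all the $Z_k$ are nonempty, K\"onig's lemma therefore gives the required sequence.

Otherwise some $Z^{(k)}$ is a Cantor set $C$ to which the claim applies. All clopen subsets of $u$ meeting $C$ are then homeomorphic, so $u$ absorbs itself. It contains an isolated point, so it also absorbs a point. Take $u_i=u$ for $i\geq1$.
\end{proof}

We next spread $\mc{A}$ over a compact surface. The method is that of configuration spaces with summable labels and factorization homology \cite{salvatore, lurie, af}, and the complexes which appear are the higher Hochschild complexes of Pirashvili \cite{pirashvili}. We quote the following result.

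\begin{thm}[{\cite[Theorem A.3.1]{lurie}}]\label{thm:svk}
Let $i\mapsto X_i$ be an order-preserving map from a poset to the open subsets of a space $X$. Suppose that for each $y\in X$ the poset $\{i : y\in X_i\}$ has weakly contractible nerve. Then $\hocolim_i\Sing X_i\to\Sing X$ is a weak equivalence.
\end{thm}

\begin{nota}\label{nota:K}
Let $u_0,u_1,\ldots$ be nonempty end spaces such that $u_{i+1}$ absorbs $u_i$. Let $\mc{U}$ be the set of homeomorphism types of their clopen subsets. It is closed under disjoint union, and each of its members is absorbed by $u_i$ for all large $i$.

Let $\Sigma$ be a compact surface of genus $g$ with one boundary circle and with interior $M$, and fix a point $*\in\partial\Sigma$. Let $K\subseteq M$ be a union of disjoint copies $K_i$ of the $u_i$ converging to $*$. Exhaust $M$ by complements $\Sigma_m$ of open collars of $\partial\Sigma$, with each $\partial\Sigma_m$ missing $K$.
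\end{nota}

\begin{prop}\label{prop:spread}
The homomorphism
\[
\colim_m\Map(\Sigma_m\sm K)\longrightarrow\Map(\Sigma)
\]
given by filling in $K$ is an isomorphism on homology.
\end{prop}
\begin{proof}
Let $\mc{G}$ be the simplicial group $\colim_m\Sing\Homeo(\Sigma_m)$, and let $\mc{G}_K$ be the subgroup preserving $K$. Both have contractible components, and the homomorphism in question is $\pi_0\mc{G}_K\to\pi_0\mc{G}$. Its homotopy fibre is $\Phi=\mc{G}/\mc{G}_K$, whose simplices are the families of subsets $h_t(K)$. It suffices to show that $\Phi$ is acyclic over each field $\kk$.

The vertices of $\Phi$ are exactly the closed totally disconnected sets $K'\subseteq M$ which agree with $K$ outside a compact set and whose compact open subsets lie in $\mc{U}$. Indeed, a large enough $\Sigma_m$ contains a common piece $K_i$ which absorbs the parts where $K$ and $K'$ differ. Then $K\cap\Sigma_m\cong K'\cap\Sigma_m$, and we apply the classification of surfaces.

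Put $M_*=M\cup\{*\}$. Let $\mc{D}$ be the poset of open sets $U\subseteq M_*$ containing $*$ which have finitely many components, of the following form. The component of $*$ is homeomorphic to an open half-plane together with one boundary point, and the others are homeomorphic to planes. Every compact totally disconnected subset of $M_*$ containing $*$ has a neighborhood basis in $\mc{D}$. The members of $\mc{D}$ containing it thus form a cofiltered poset.

Let $\Phi(U)\subseteq\Phi$ consist of the families lying in $U$. Apply Theorem \ref{thm:svk} to the open subsets $\{h : h(K)\subseteq U\}$ of $\Homeo(\Sigma_m)$. Taking the union over $m$ and dividing by the free action of $\mc{G}_K$, we obtain
\begin{equation}\label{eq:hocolim}
\hocolim_{U\in\mc{D}}\Phi(U)\simeq\Phi.
\end{equation}

We now identify the homology of this diagram. We use the isotopy extension theorem with parameters \cite{ek, siebenmann}: a simplex of open embeddings agrees, near a given compact set, with one of those embeddings followed by a simplex of compactly supported homeomorphisms of the target. It shows that every simplex of $\Phi(U)$ is obtained from a vertex by a family of homeomorphisms with compact support in $U\cap M$. So $\Phi(U)$ is a product with one factor for each component of $U$.

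The simplicial group of compactly supported homeomorphisms of the plane is contractible. A component not containing $*$ therefore contributes $\coprod_{v\in\mc{U}}B\Map(D\sm v)$. The homology of this space is the graded commutative ring
\[
A=\bigoplus_{v\in\mc{U}}H_*(\Map(D\sm v);\kk).
\]
The factor for the component of $*$ is connected, by the argument used above for vertices. Exhausting the interior of that component by discs expresses the homology of this factor as a colimit of summands of $A$. The maps are multiplications by end spaces, which between them contain $K_i$ for all large $i$. By Corollary \ref{cor:absorb}(1), this factor is acyclic.

For a finite pointed set $I$, let $\mc{L}(I)$ be the tensor product of copies of $A$ indexed by $I\sm\{*\}$. A pointed map acts by multiplying the factors with a common image, and applying $\varepsilon$ to those sent to $*$. We have shown that $H_*(\Phi(U);\kk)\cong\mc{L}(\pi_0U)$. This is natural in $U$, because any two orientation-preserving embeddings of a finite union of discs in a plane are isotopic. Thus \eqref{eq:hocolim} gives a first quadrant spectral sequence
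\[
E^2=H_*(\mc{D};\mc{L}\circ\pi_0)\Longrightarrow H_*(\Phi;\kk).
\]

Let $X$ be a wedge of $2g$ copies of $\Delta^1/\partial\Delta^1$, with a pointed weak equivalence $X\to\Sing M_*$. There are weak equivalences
\[
\hocolim_U\,(\pi_0U)^n\longleftarrow\hocolim_U\,\Sing U^n\longrightarrow\Sing M_*^n\longleftarrow X^n,
\]
the middle one by Theorem \ref{thm:svk}. They are contravariantly natural in the pointed set $\{*,1,\ldots,n\}$. The $\kk$-chains on the two outer terms are nonnegatively graded complexes of sums of representable functors on finite pointed sets. Such functors are projective, so the two complexes are chain homotopy equivalent. Tensoring with $\mc{L}$ over finite pointed sets identifies $E^2$ with the homology of the simplicial vector space $\mc{L}(X)$.

For one circle this is the bar construction, and $\mc{L}$ takes wedges to tensor products. Hence
\[
E^2\cong\Tor^A(\kk,\kk)^{\otimes2g}.
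\]
By Corollary \ref{cor:absorb}(1), $\varepsilon\colon A\to\kk$ is the localization of $A$ at the multiplicative set $\mc{U}$. So $\kk$ is flat over $A$ and $\kk\otimes_A\kk=\kk$. It follows that $E^2$ is $\kk$ in degree zero, as required.
\end{proof}

The next proposition supplies the surviving classes. When there are finitely many punctures, its qualitative conclusion is due to Palmer and Wu \cite[Theorem B]{pw3}.

\begin{prop}\label{prop:euler}
Let $S$ be a surface of infinite genus without boundary, and let $Z$ be the closure of its set $P$ of punctures. Suppose that $Z$ is nonempty, consists of planar ends, and has $Z^{(k+1)}=\varnothing$ for some $k\geq1$. Then $H_{2k}(\Map(S))$ contains a class of infinite order supported on a finite-type subsurface with one puncture.
\end{prop}
\begin{proof}
Filling in the planar ends gives a surface $\widehat{S}$, on which $\Homeo(S)$ acts preserving the compact set $Z$. Let $e$ be the rational Euler class of the vertical tangent microbundle of the associated bundle. We check that $e^k$ satisfies the hypothesis of Lemma \ref{lem:transfer} for $G=\Map(S)$ and $T=P$. The reason is that a puncture near a point of $Z_j$ has a preferred direction, namely towards that point.

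Let $B$ be a finite complex mapping to $B\Homeo(S)$. Let $\mc{E}$, $\mc{Z}$, $\mc{Z}_j$ and $\mc{P}$ be the bundles over $B$ with fibres $\widehat{S}$, $Z$, $Z_j$ and $P=Z_0$. The class $e$ is the restriction to the diagonal of a class $\theta\in H^2(\mc{E}\times_B\mc{E};\mathbb{Q})$ which vanishes off the diagonal.

Fix $1\leq j\leq k$. The space $Z_j$ is discrete, so $\mc{E}\times_B\mc{Z}_j\to\mc{E}$ is a covering. As $\mc{E}$ is metrizable, its tautological section over $\mc{Z}_j$ extends to an open neighborhood $N_j$. This gives a fibrewise retraction $r\colon N_j\to\mc{Z}_j$. The two maps
\[
y\mapsto(y,y),\qquad y\mapsto(y,r(y))
\]
from $N_j$ to $\mc{E}\times_B\mc{E}$ agree on the closed subset $\mc{Z}_j$. Their target is an absolute neighborhood retract, so after shrinking $N_j$ they are homotopic. The second map misses the diagonal on $N_j\cap\mc{P}$, so $e$ vanishes there.

It follows that $e^k$ vanishes on the union of the $k$ open subsets $N_j\cap\mc{P}$ of $\mc{P}$. The complement of this union is $\mc{Z}\sm\bigcup_jN_j$, which is compact. Thus Lemma \ref{lem:transfer} applies.

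Let $W\subseteq S$ be a finite-type subsurface with one boundary circle and one puncture. If its genus is large, the $k$th power of the Euler class at the puncture is nonzero in $H^{2k}(\Map(W);\mathbb{Q})$ \cite{bt}. Choose $a\in H_{2k}(\Map(W))$ on which it is nonzero. At every other puncture the Euler class restricts to zero on $\Map(W)$. Lemma \ref{lem:transfer} now shows that no nonzero multiple of $a$ vanishes in $H_{2k}(\Map(S))$.
\end{proof}

\begin{thm}\label{thm:infinite}
Let $S$ be a surface of infinite genus without boundary, and let $Z$ be the closure of its set of punctures. Then $S$ does not have property \textup{(I)}, and the following are equivalent.
\begin{enumerate}
\item $S$ has property \textup{(II)}.
\item $S$ has property \textup{(III)}.
\item $Z$ is nonempty, consists of planar ends, and has $Z^{(k)}=\varnothing$ for some finite $k$.
\end{enumerate}
\end{thm}
\begin{proof}
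As in \cite{pw3}, we first use homological stability. Take a class of positive degree supported on a finite-type subsurface $\Sigma'$ with $p$ punctures, and enlarge $\Sigma'$ by adding handles until its genus $g$ is large. Let $W\subseteq\Sigma'$ have genus $g$, one boundary circle, and the same punctures. By Harer's theorem \cite{harer}, an inclusion of compact surfaces with boundary induces an isomorphism on the homology of mapping class groups in a range growing with the genus. The spaces $B\Map(W)$ and $B\Map(\Sigma')$ fibre over $B(SO(2)\wr\mathfrak{S}_p)$, with fibres given by replacing the punctures with holes. So our class comes from some $a\in H_*(\Map(W))$.

If $p=0$, there are disjoint copies of $W$ converging to any nonplanar end. If $Z$ contains a nonplanar end, there are disjoint copies of $W$ converging to that end. In both cases $a$ vanishes in $H_*(\Map(S))$ by Proposition \ref{prop:swindle}. In particular $S$ does not have property (I).

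Proposition \ref{prop:euler} shows that (3) implies (1), which implies (2). It remains to prove that $a$ vanishes when $p>0$, all points of $Z$ are planar, and every $Z^{(k)}$ is nonempty. Apply Lemma \ref{lem:chain} to a clopen set of planar ends containing $Z$, and replace $u_0$ by a set of $p$ points. In Notation \ref{nota:K}, arrange that $\Sigma_0\cap K=K_0$, and identify $W$ with $\Sigma_0\sm K_0$.

Let $W'\subseteq W$ be the complement in $\Sigma_0$ of an open collar containing $K_0$. The map $\Map(W')\to\Map(\Sigma)$ is an isomorphism, so some $a'\in H_*(\Map(W'))$ has the same image as $a$ in $H_*(\Map(\Sigma))$. By Proposition \ref{prop:spread}, the classes $a$ and $a'$ agree in $H_*(\Map(\Sigma_m\sm K))$ for some $m$.

The surface $\Sigma_m\sm K$ is the boundary connected sum of $W$ with $D\sm v$ for some $v\in\mc{U}$. The planar ends of $S$ contain infinitely many disjoint clopen copies of $v$, and one of them misses the punctures of $W$. The inclusion of $W$ therefore extends to a proper embedding of $\Sigma_m\sm K$ in $S$. Hence $a$ and $a'$ agree in $H_*(\Map(S))$, and $a'$ vanishes there because $W'$ is compact.
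\end{proof}

\section{Examples}

The conditions in Theorems \ref{thm:zero} and \ref{thm:infinite} can be read off from the space of ends. We go through the cases singled out in \cite{pw3}, and then give surfaces on which the classes of Proposition \ref{prop:survive} occur.

\begin{example}
An infinite countable end space is a disjoint union of $n$ copies of $[0,\omega^\alpha]$, for some $n\geq1$ and some countable ordinal $\alpha\geq1$. For the corresponding genus zero surface, $F$ consists of the $n$ points of maximal rank. They form one orbit, so they are all full. Each of the three properties therefore holds if and only if $n\geq4$. The case $n\geq4$, and the case $n=1$ with field coefficients, are in \cite{pw3}. For $n=3$ and $\alpha=1$ we obtain the sphere minus three convergent sequences, which has no finitely supported homology in positive degrees.
\end{example}

\begin{example}
Let $S$ be the sphere minus a Cantor set and $p$ further points. Then $F$ is the set of punctures, and there are no sparse orbits. Properties (I) and (II) hold if and only if $p\geq4$. The cases $p=2$ and $p=3$ were left open in \cite{pw3}.
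\end{example}

\begin{example}
Write $u^+$ for the one-point compactification of countably infinitely many copies of $u$. Let $C$ be a Cantor set, and put $u=(x\sqcup C)^+$ and $v=x^+$. In $E=u^+\sqcup v^+$ every end is stable, and $F$ consists of the two outermost compactification points. The centers of the copies of $u$ form a sparse orbit accumulating at only one of them, and those of $v$ form a sparse orbit accumulating only at the other. So some Dehn twist is nonzero in $H_1(\Map(S^2\sm E))$, although $F$ has only two points. The space $u^+\sqcup v^+\sqcup(u\sqcup v)^+$ falls under the third case of Proposition \ref{prop:survive}, which gives a compactly supported class of degree two. The sufficient condition of \cite[Theorem E]{pw3} is thus not necessary.
\end{example}

\begin{example}
Let $L$ be the Loch Ness monster, the surface of infinite genus with one end. Every compactly supported class of positive degree vanishes in the integral homology of $\Map(L)$. This was proved over fields in \cite[Theorem A]{pw3}, where the integral case was left open.

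Now remove a copy of $[0,\omega^\alpha]$ from a disc in $L$, where $\alpha\geq1$ is countable. If $\alpha$ is finite, the resulting surface has a finitely supported class of infinite order in degree $2\alpha$. If $\alpha$ is infinite, it has no nonzero finitely supported class in any positive degree. Both answers therefore occur among the surfaces of infinite genus left open in \cite{pw3}.
\end{example}

\begin{rem}
Theorem \ref{thm:infinite} makes no assumption on the ends, and neither does Proposition \ref{prop:survive}. Stability of all ends enters only in Proposition \ref{prop:vanish}. Together with \cite[Theorem C]{pw3}, which gives property (I) in finite positive genus, our results leave one case undecided: surfaces of genus zero which have an unstable end and fail condition (3) of Theorem \ref{thm:zero}.
\end{rem}

\end{document}
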